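\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\hep}{\widehat{\varepsilon}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title{Existence of the Hadamard Estimator\\ via Incidence Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Estimating the variance of least squares without bias under heteroskedasticity is a classical problem in statistics. The \emph{Hadamard estimator} solves it whenever the entrywise square of the residual projection is invertible. Dobriban, Su, Yang and Zhang proved that this holds for almost every $n\times p$ design if $n\ge p+\frac12+\sqrt{2p+\frac14}$, and that the bound is sharp. We prove their theorem in two short paragraphs. The bound says that a simple graph on $n-p+1$ vertices can have $n$ edges, and any such graph gives a design whose invertibility is checked by one identity. The argument also covers designs with an intercept. In addition, we prove their eigenvalue bounds for random designs, with the same moments and failure probability, using Burkholder's inequality in place of a local law from random matrix theory.
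\end{abstract}

\section{Introduction}

Standard errors in regression should remain valid when the noise level changes from one observation to the next. In this paper, we give a simple proof of the theorem that determines when an exactly unbiased variance estimator, built from the squared residuals, is available.

\subsection{Unbiased variance estimation under heteroskedastic noise}

Consider the linear model
\[
Y=X\beta+\varepsilon,
\]
where $X$ is an $n\times p$ matrix of rank $p$, with $1\le p<n$. The noise has independent centered entries, whose unknown variances form a vector $\vec\Sigma\in\R^n$. Put
\[
S=(X^\top X)^{-1}X^\top,\qquad Q=I_n-XS .
\]
The least-squares estimator is $SY$, and the residuals are $\hep=QY=Q\varepsilon$. Writing $\odot$ for the entrywise product, the coordinates of $SY$ have variances $V=(S\odot S)\vec\Sigma$, while $\E(\hep\odot\hep)=(Q\odot Q)\vec\Sigma$. The estimator of \citet{white} substitutes $\hep\odot\hep$ for $\vec\Sigma$, and is biased. Solving the moment equations instead gives the unbiased \emph{Hadamard estimator}
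\[
\widehat V=(S\odot S)(Q\odot Q)^{-1}(\hep\odot\hep),
\]
studied by \citet{hartley}, \citet{chew}, \citet{rao} and \citet{cattaneo}.

This formula needs $Q\odot Q$ to be invertible, although $Q$ is singular. The main theorem of \citet{dsyz} gives the exact range of $n$ and $p$ in which this holds for almost every $X$. We state it in Section~\ref{sec:wellposed} and prove it in Section~\ref{sec:existence}. Beyond matrix algebra, the proof uses only the fact that a nonzero polynomial vanishes on a null set. We also give an elementary proof of the quantitative companion of that theorem, which bounds the eigenvalues of $Q\odot Q$ for random designs (Section~\ref{sec:conditioning}).

\medskip
\noindent{\bf Notation.}
We write $\|v\|$ for the Euclidean norm, $\|A\|_{\Fr}$ for the Frobenius norm, $\adj A$ for the adjugate, and $1_n$ for the vector of ones. For a random variable $U$, we put $\|U\|_s=(\E|U|^s)^{1/s}$. Throughout, $r=n-p$.

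\section{Main Results}

\subsection{Well-posedness of the estimator}
\label{sec:wellposed}

The relevant condition on the sample size is
\begin{equation}\label{eq:threshold}
n\ge p+\frac12+\sqrt{2p+\frac14},
\qquad\text{or equivalently}\qquad
n\le\binom{r+1}{2}.
\end{equation}
Indeed, both inequalities rearrange to $r(r-1)\ge 2p$. The next two statements are from \citet[Section 2.2]{dsyz}.

\begin{proposition}[Lower bound]\label{prop:lower}
If $X$ has rank $p$ and $Q\odot Q$ is invertible, then \eqref{eq:threshold} holds.
\end{proposition}

This is a dimension count, recalled in Section~\ref{pf:lower}. The main theorem is its generic converse.

\begin{theorem}[Existence]\label{thm:main}
Suppose \eqref{eq:threshold} holds. Then, for all $X\in\R^{n\times p}$ outside a set of Lebesgue measure zero, $X$ has rank $p$ and $Q\odot Q$ is invertible.
\end{theorem}

See Section~\ref{sec:existence} for the proof. In particular, the estimator exists almost surely if $X$ has a density. Designs with an intercept form a null set, so the theorem says nothing about them. A small change in the proof shows that they have the same threshold.

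\begin{corollary}[Designs with an intercept]\label{cor:intercept}
Suppose \eqref{eq:threshold} holds. Then, for almost every $X'\in\R^{n\times(p-1)}$, the design $X=(1_n,X')$ has rank $p$ and $Q\odot Q$ is invertible.
\end{corollary}

See Section~\ref{pf:intercept} for a proof.

\subsection{Conditioning for random designs}
\label{sec:conditioning}

A design with discrete entries may have rank less than $p$. In the next result we therefore define $Q$ as the orthogonal projection onto the orthocomplement of the column space of $X$. This agrees with the earlier formula when $X$ has rank $p$.

\begin{theorem}[Eigenvalue bounds]\label{thm:eig}
Let $X=Z\Gamma^{1/2}$, where $\Gamma$ is positive definite and the entries of the $n\times p$ matrix $Z$ are i.i.d.\ with mean zero, variance one, and $\E|Z_{11}|^{8+\delta}\le K$ for some $\delta>0$. Suppose $\gamma=p/n\le 1/2$. There is a constant $C$, depending only on $\delta$ and $K$, such that for every $\xi>0$,
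\begin{equation}\label{eq:eig}
(1-\gamma)(1-2\gamma)-\xi<\lambda_{\min}(Q\odot Q)\le\lambda_{\max}(Q\odot Q)<1-\gamma+\xi
\end{equation}
with probability at least $1-Cn^{-1-\delta/4}\xi^{-4-\delta/2}$. Moreover, $\PP(\rank X<p)\le Cn^{-3-\delta/2}$.
\end{theorem}

See Section~\ref{pf:eig} for a proof. \citet{dsyz} state \eqref{eq:eig} with the same probability, for fixed $\xi$ and sufficiently large $n$, when $\limsup p/n<1/2$. Theorem~\ref{thm:eig} contains their statement: once $n\ge\xi^2$, the probability that $X^\top X$ is singular is absorbed into the first failure probability.

\subsection{Some related work}
\label{sec:related}

All the proofs of Theorem~\ref{thm:main} and its relatives that we have examined show that some determinant is not identically zero, and so does ours. They differ in how much this takes. \citet{dsyz} pass from designs to a measure on projections, and then to spanning vectors through two rank lemmas and orthonormalization. They finish by proving a stronger general position statement by induction on $n$.

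The same algebra occurs in factor analysis, where \eqref{eq:threshold} is the bound of \citet{ledermann}. There, invertibility of $Q\odot Q$ is an identifiability condition going back to \citet{anderson}, and generic local identifiability at this bound is due to \citet{shapiro}. We cite these three papers for priority, and have not compared their proofs with ours. \citet[Theorem 2]{drton} prove an equivalent statement on the rank of a Jacobian. They choose a zero-one matrix indexed by pairs, and carry out a block elimination at that point.

The closest argument is that of \citet{casazza}. They view a Hadamard square as the Gram matrix of outer products, and show that generic vectors in $\R^r$ have independent outer products up to the dimension bound. Their basic example consists of the vectors $e_a$ and $e_a+e_b$, whose outer products are shown to be independent by eliminating first one kind and then the other. \citet{damm} and \citet{madden} find the generic rank of all Hadamard powers, using Vandermonde matrices and a comparison of monomials, respectively. These three papers work with a factor of a low-rank matrix. To apply them here, one must still replace the factor by an orthonormal one and pass from the factor to $X$.

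Thus we claim neither the polynomial step nor the use of pairs as new. The Gram identity \eqref{eq:gram} is also known; see \citet{casazza}, and \citet[Section 5.4]{chen} for its consequence in regression. Our simplification is to test $Q\odot Q$ against the $r+1$ incidence vectors of a graph, rather than to work in a basis of the residual space. These vectors are dependent and need not span that space. No rank is computed and no basis or measure is changed. There is also no elimination, since each unknown is read off from one inner product. That last step is the familiar fact that the off-diagonal entries of a Laplacian are minus the edge weights \citep[see, e.g.,][]{spielman}.

For Theorem~\ref{thm:eig}, we keep the diagonal dominance step of \citet{dsyz}, also used by \citet{cattaneo}. The real work is to concentrate the entries $Q_{ii}$, whose asymptotics are studied by \citet{anatolyev}. \citet{dsyz} delete a row of $X$, and then need extreme eigenvalue bounds, a contour integral and a local law from \citet{yang}. We delete a column, so that only projections appear, and obtain the mean by symmetry. The martingale decomposition we use is standard \citep{bai}, and is applied to traces involving random projections by \citet{derezinski}. The first part of Lemma~\ref{lem:column} is a finite-moment version of the usual estimate for the distance from a random vector to a subspace \citep[see, e.g.,][]{tao}.

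\section{Existence of the Hadamard estimator}
\label{sec:existence}

This section contains the whole proof of Theorem~\ref{thm:main}. It is enough to find one good design.

\begin{lemma}\label{lem:one}
If $n\le\binom{r+1}{2}$, there is an $X^*\in\R^{n\times p}$ of rank $p$ for which $Q\odot Q$ is invertible.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g=\det(X^\top X)$ and $M=gI_n-X\adj(X^\top X)X^\top$. Then $F(X)=g\det(M\odot M)$ is a polynomial in the entries of $X$. When $g\ne0$ we have $M=gQ$. Hence $F(X)\neq0$ exactly when $X$ has rank $p$ and $Q\odot Q$ is invertible. By Lemma~\ref{lem:one}, $F$ is not the zero polynomial, so its zero set has measure zero.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
Choose $n$ distinct pairs $a_i<b_i$, $1\le i\le n$, from $\{0,\ldots,r\}$. Define $v_0,\ldots,v_r\in\R^n$ by letting the $i$-th entry of $v_a$ be $1$ if $a=a_i$, $-1$ if $a=b_i$, and $0$ otherwise. These vectors sum to zero, so they span a space of dimension at most $r$. We can therefore take for $X^*$ a matrix with $p=n-r$ independent columns orthogonal to all of them. Then $Qv_a=v_a$ for every $a$. For $d\in\R^n$ and $D=\diag(d)$, the relations $Q=Q^\top=Q^2$ give
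\begin{equation}\label{eq:gram}
d^\top(Q\odot Q)d=\tr(DQDQ)=\|QDQ\|_{\Fr}^2 .
\end{equation}
So $(Q\odot Q)d=0$ implies $QDQ=0$. Since the pairs are distinct, the $i$-th entry is the only one at which $v_{a_i}$ and $v_{b_i}$ are both nonzero. Hence, for every $i$,
\begin{equation}\label{eq:edge}
-d_i=v_{a_i}^\top Dv_{b_i}=v_{a_i}^\top QDQ\,v_{b_i}=0 .
\end{equation}
Thus $d=0$, and $Q\odot Q$ is invertible.
\end{proof}

\section{Discussion and Future Work}

The proof has a statistical reading. The observations are the edges of a simple graph, and each vertex $a$ gives a contrast $v_a^\top Y$ that is free of $\beta$. The contrasts at the two ends of edge $i$ share only observation $i$. Therefore, in the design $X^*$, the product $-(v_{a_i}^\top Y)(v_{b_i}^\top Y)$ is unbiased for the variance of $\varepsilon_i$. For a triangle, this is the device of \citet{grubbs} for estimating the precisions of three instruments.

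Two questions are not addressed here. For which fixed blocks of dummy variables does the threshold \eqref{eq:threshold} persist when the other columns are generic? How small is $\lambda_{\min}(Q\odot Q)$ for random designs with $p/n>1/2$, where diagonal dominance fails?

\appendix
\section*{Appendix}

Nothing below is needed for Theorem~\ref{thm:main}.

\section{Proofs}

\subsection{Proof of Proposition \ref{prop:lower}}
\label{pf:lower}

Identity \eqref{eq:gram} holds for every orthogonal projection $Q$. If $Q\odot Q$ is invertible, then $QDQ=0$ forces $d=0$, because \eqref{eq:gram} shows that $Q\odot Q$ is positive semidefinite, hence positive definite. So $d\mapsto QDQ$ is injective. Its values are symmetric matrices supported on the $r$-dimensional range of $Q$, and these form a space of dimension $\binom{r+1}{2}$. Hence $n\le\binom{r+1}{2}$.

\subsection{Proof of Corollary \ref{cor:intercept}}
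\label{pf:intercept}

We have $r+1\le n\le\binom{r+1}{2}$, and so $r\ge2$. In the proof of Lemma~\ref{lem:one}, choose the pairs to include the edges of the cycle $0,1,\ldots,r,0$. Then every edge of the graph lies on a cycle.

Traverse any cycle, and record $1$ for an edge crossed from $a_i$ to $b_i$, $-1$ for an edge crossed the other way, and $0$ for an unused edge. The resulting vector is orthogonal to every $v_a$. Thus no coordinate vanishes identically on the orthocomplement of $v_0,\ldots,v_r$. A real vector space is not a finite union of proper subspaces, so this orthocomplement contains a vector $c$ with no zero entry.

The vectors $c\odot v_a$ sum to zero and are orthogonal to $1_n$. Hence there is an $X^*$ of rank $p$, with first column $1_n$, whose columns are orthogonal to all of them. With $c\odot v_a$ in place of $v_a$, equation \eqref{eq:edge} becomes $-c_i^2d_i=0$, so $Q\odot Q$ is invertible for $X^*$. Therefore $X'\mapsto F(1_n,X')$ is a nonzero polynomial, and the claim follows.

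\subsection{Proof of Theorem \ref{thm:eig}}
\label{pf:eig}

Put $q=4+\delta/2$, so that the entries of $Z$ have $2q$ moments. Constants $C$ depend only on $\delta$ and $K$, and may change from line to line.

We use the inequality of \citet{burkholder}. For $s\ge2$ and real martingale differences $\eta_j\in L^s$, it states that $\|\sum_j\eta_j\|_s\le C_s\|(\sum_j\eta_j^2)^{1/2}\|_s$, where $C_s$ depends only on $s$. By the triangle inequality in $L^{s/2}$,
\begin{equation}\label{eq:burk}
\Big\|\sum_j\eta_j\Big\|_s\le C_s\Big(\sum_j\|\eta_j\|_s^2\Big)^{1/2}.
\end{equation}
The following lemma, proved in Section~\ref{pf:column}, controls the effect of one column.

\begin{lemma}[Projecting one column]\label{lem:column}
Let $z\in\R^n$ be distributed as a column of $Z$, and let $P$ be a fixed orthogonal projection of rank at least $n/2$. Put $w=Pz$ and $\Delta=w_1^2/\|w\|^2$, with $\Delta=0$ if $w=0$. Then
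\[
\PP\big(\|w\|^2<n/4\big)\le Cn^{-q}
\qquad\text{and}\qquad
\|\Delta\|_q\le C/n .
\]
\end{lemma}

The matrices $X$ and $Z$ have the same column space. Let $z^{(k)}$ be the $k$-th column of $Z$, and let $P_k$ project onto the orthocomplement of the other columns. Then $P_k$ is independent of $z^{(k)}$ and has rank at least $n/2$. So Lemma~\ref{lem:column} applies, conditionally on $P_k$, to $w^{(k)}=P_kz^{(k)}$ and the corresponding ratio $\Delta_k$. Since $Q$ is $P_k$ minus the projection onto the span of $w^{(k)}$,
\[
Q_{11}=(P_k)_{11}-\Delta_k .
\]

\begin{enumerate}
\item \emph{The mean.} If $\rank Z<p$, then some $w^{(k)}$ is zero. Thus $\PP(\rank Z<p)\le Cn^{1-q}$, which is the last claim of the theorem. The rows of $Z$ are exchangeable, so the $Q_{ii}$ have a common law. They sum to $n-\rank Z$, and hence
\[
0\le \E Q_{11}-(1-\gamma)=\frac{\E(p-\rank Z)}{n}\le Cn^{1-q}.
\]

\item \emph{The fluctuations.} Let $\E_k$ denote expectation given the first $k$ columns. As $P_k$ does not involve the $k$-th column, $(\E_k-\E_{k-1})(P_k)_{11}=0$. Therefore
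\[
Q_{11}-\E Q_{11}=-\sum_{k=1}^p(\E_k-\E_{k-1})\Delta_k .
\]
Each of these martingale differences has $L^q$ norm at most $2\|\Delta_k\|_q\le C/n$. By \eqref{eq:burk} and the first step, $\|Q_{11}-(1-\gamma)\|_q\le Cn^{-1/2}$. Markov's inequality and a union bound now give
\begin{equation}\label{eq:leverage}
\PP\Big(\max_i|Q_{ii}-(1-\gamma)|\ge\xi/3\Big)\le Cn^{1-q/2}\xi^{-q}=Cn^{-1-\delta/4}\xi^{-4-\delta/2}.
\end{equation}

\item \emph{The eigenvalues.} The $i$-th row of $Q\odot Q$ is nonnegative, has diagonal entry $Q_{ii}^2$, and sums to $(Q^2)_{ii}=Q_{ii}$. By Gershgorin's theorem, each eigenvalue lies in $[2Q_{ii}^2-Q_{ii},\,Q_{ii}]$ for some $i$. The function $t\mapsto2t^2-t$ is $3$-Lipschitz on $[0,1]$, and equals $(1-\gamma)(1-2\gamma)$ at $t=1-\gamma$. So \eqref{eq:eig} holds outside the event in \eqref{eq:leverage}. \qed
\end{enumerate}

\subsection{Proof of Lemma \ref{lem:column}}
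\label{pf:column}

By \eqref{eq:burk}, $\|u^\top z\|_{2q}\le C$ for every fixed $u$ with $\|u\|\le1$. This applies to each row of $P$, also after some of its entries are set to zero.

Let $L=\E z_1^4\le C$ and $t_j=\min(z_j^2,L)$. Since $x-\min(x,L)\le x^2/(4L)$ for $x\ge0$, we have $\E t_j\ge3/4$. Using $0\le P_{jj}\le1$ and $\tr P\ge n/2$, we find
\[
\|w\|^2=z^\top Pz\ge\frac{3n}{8}+\sum_{j=1}^n\eta_j,
\qquad
\eta_j=P_{jj}(t_j-\E t_j)+2z_j\sum_{l<j}P_{jl}z_l .
\]
The $\eta_j$ are martingale differences for the filtration generated by $z_1,z_2,\ldots$. Because $z_j$ is independent of the sum it multiplies,
\[
\|\eta_j\|_{2q}\le L+2\|z_j\|_{2q}\Big\|\sum_{l<j}P_{jl}z_l\Big\|_{2q}\le C .
\]
Hence $\|\sum_j\eta_j\|_{2q}\le C\sqrt n$ by \eqref{eq:burk}, and Markov's inequality gives
\[
\PP\big(\|w\|^2<n/4\big)\le\PP\Big(\Big|\sum_j\eta_j\Big|>n/8\Big)\le Cn^{-q}.
\]
Finally, $0\le\Delta\le1$, so $\Delta\le 4w_1^2/n+\mathbf 1\{\|w\|^2<n/4\}$. Taking $L^q$ norms yields
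\[
\|\Delta\|_q\le\frac4n\|w_1\|_{2q}^2+\frac Cn\le\frac Cn ,
\]
which completes the proof. \qed

\end{document}
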